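\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb}

\numberwithin{equation}{subsection}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\od}{\operatorname{od}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\arm}{\operatorname{arm}}
\newcommand{\leg}{\operatorname{leg}}

\begin{document}

\title[Orthogonal Bases of Symmetry Classes]{Branching, Ladders, and Orthogonal Bases\\
of Full Symmetry Classes of Tensors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We settle, for all sufficiently large $m$, the problem of which symmetry classes of tensors
for the symmetric group $S_m$ have an orthogonal $*$-basis: only the symmetric and exterior
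powers do. The threshold for $m$ is effective, and it depends neither on the character nor
on the dimension of the underlying space. For partitions whose two largest parts differ,
the result holds for every $m$. The proof combines two branching inequalities for
orthogonal sets in Specht modules with a $p$-adic estimate for the norms of
Gelfand-Tsetlin vectors.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
Let $V$ be a complex inner product space with orthonormal basis $e_1,\dots,e_n$. The
symmetric group $S_m$ acts on $V^{\otimes m}$ by permuting the factors. For a partition
$\lambda$ of $m$, let $\chi^\lambda$ be the corresponding irreducible character and
$f^\lambda$ its degree. The image $V_\lambda$ of the orthogonal projection
\begin{equation*}
P_\lambda=\frac{f^\lambda}{m!}\sum_{\pi\in S_m}\chi^\lambda(\pi)\,\pi
\end{equation*}
is called a \textit{full symmetry class of tensors}. It is nonzero exactly when the number
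$\ell(\lambda)$ of parts of $\lambda$ is at most $n$, and it is spanned by the
\textit{decomposable symmetrized tensors}
\begin{equation*}
e^*_\alpha=P_\lambda\left(e_{\alpha(1)}\otimes\cdots\otimes e_{\alpha(m)}\right),
\qquad \alpha:\{1,\dots,m\}\to\{1,\dots,n\}.
\end{equation*}
An \textit{orthogonal $*$-basis} is an orthogonal basis of $V_\lambda$ consisting of such
tensors.

The symmetric and exterior powers, which correspond to the two linear characters, have
orthogonal $*$-bases. The problem is whether any other nonzero $V_\lambda$ has one.

\subsection{}
The existence problem for these bases goes back to Wang and Gong \cite{WG91}. For subgroups
of $S_m$, a non-linear character can admit an orthogonal $*$-basis, as happens for certain
dihedral groups \cite{WG91, HT92}. For $S_m$ itself, particular families of characters and
the largest orthogonal sets of tensors $e^*_\alpha$ were studied in \cite{BPR03, DT05}.

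The closest earlier work is the recent preprint \cite{OB26}. Using divisibility conditions
and computation, it proves non-existence for several infinite families of non-linear
characters, for all of them when $m\leq 50$, and for those whose partitions have at most ten
columns. It leaves the general problem open.

\subsection{}
Our result is the following.

\begin{theorem}\label{main}
Let $\lambda$ be a partition of $m$ with $\ell(\lambda)\leq n=\dim V$, different from $(m)$
and $(1^m)$. Then $V_\lambda$ has no orthogonal $*$-basis in each of the following cases:
\begin{enumerate}
\item $\lambda_1>\lambda_2$;
\item $\lambda_1\geq 4(\ell(\lambda)-1)$, which holds in particular if $m\geq 4n(n-1)$;
\item $m\geq m_0$, where $m_0$ is an effectively computable absolute constant.
\end{enumerate}
\end{theorem}

By (3), among the non-linear irreducible characters of all the symmetric groups together,
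at most finitely many can give a nonzero symmetry class with an orthogonal $*$-basis,
whatever $V$ is. Statement (2) and the result of \cite{OB26} for $m\leq 50$ give the
complete answer for $\dim V\leq 4$. No result of \cite{OB26} is needed for the proof of
Theorem \ref{main} itself.

We do not prove that the finite set of possible exceptions is empty. The value of $m_0$
given by our argument is far beyond the range of computation.

\subsection{}
We work in the weight space of weight $\lambda$, where the tensors $e^*_\alpha$ form a single
orbit in the Specht module. Restricting to $S_{m-1}$, or to the stabilizer of the union of
the first two rows, we turn an orthogonal set of these tensors into orthogonal sets for a
smaller diagram. This shows that an orthogonal $*$-basis forces the first two rows to have
equal length and long hooks. Such a basis also imposes divisibility conditions on the hook
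lengths, and for large diagrams these conditions make the hooks too short.

\subsection{}
Section 2 fixes the notation for Specht modules. Section 3 contains the two branching
inequalities and the proofs of (1) and (2). We derive the divisibility conditions in
Section 4, and use them in Section 5 to prove (3).

\medskip

\section{Weight Spaces and Specht Modules}

Here we translate the problem into a question on Specht modules. The standard facts we
quote can be found in \cite{Ja78}.

\subsection{}
We identify $\lambda$ with its Young diagram, and write $\lambda'_j$ for the height of its
$j$-th column. A box $x=(i,j)$ has $\arm(x)=\lambda_i-j$, $\leg(x)=\lambda'_j-i$, and hook
length
\begin{equation*}
h_x=h_{ij}=\arm(x)+\leg(x)+1.
\end{equation*}
Put $H_\lambda=\prod_x h_x$ and $\lambda!=\prod_i\lambda_i!=\prod_x(\arm(x)+1)$. Then
$f^\lambda=m!/H_\lambda$. We shall make constant use of the rational number
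\begin{equation}\label{c-formula}
c(\lambda)=\frac{H_\lambda}{\lambda!}
=\prod_{x\in\lambda}\left(1+\frac{\leg(x)}{\arm(x)+1}\right)
=\prod_{1\leq i<j\leq\ell}\frac{\lambda_i+j-i}{\lambda_i-\lambda_j+j-i},
\end{equation}
where $\ell=\ell(\lambda)$. The last expression comes from
$H_\lambda=\prod_i l_i!/\prod_{i<j}(l_i-l_j)$ with $l_i=\lambda_i+\ell-i$. Note that
$c(\lambda)\geq 1$.

\subsection{}
Let $\Omega_\lambda$ be the set of words $\alpha$ of length $m$ in which the letter $i$
occurs $\lambda_i$ times, and let $M^\lambda$ be the space of functions on $\Omega_\lambda$
with the standard inner product. For $\ell\leq n$, this is the weight space of weight
$\lambda$ in $V^{\otimes m}$.

A \textit{tableau} $t$ is a bijection from the boxes of $\lambda$ to the positions
$1,\dots,m$. Its \textit{polytabloid} is the function
\begin{equation}\label{polytabloid}
\varepsilon_t(\alpha)=\prod_{j=1}^{\lambda_1}
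\det\left(\delta_{\alpha(t(i,j)),\,r}\right)_{1\leq i,r\leq\lambda'_j}.
\end{equation}
The polytabloids span the \textit{Specht module} $S^\lambda$. It is irreducible with
character $\chi^\lambda$, and it occurs exactly once in $M^\lambda$. Hence $P_\lambda$ acts
on $M^\lambda$ as the orthogonal projection onto $S^\lambda$.

For $\alpha\in\Omega_\lambda$, the vector $e^*_\alpha$ is the projection of the
characteristic function of $\alpha$. It is real, and the matrix entries of $P_\lambda$ on
$M^\lambda$ are the numbers $\langle e^*_\alpha,e^*_\beta\rangle$. Since $S_m$ is transitive
on $\Omega_\lambda$, we have
\begin{equation}\label{norm}
\langle e^*_\alpha,e^*_\alpha\rangle=\frac{f^\lambda}{|\Omega_\lambda|}=\frac{1}{c(\lambda)},
\qquad
\langle \xi,e^*_\alpha\rangle=\xi(\alpha)\quad\text{for }\xi\in S^\lambda.
\end{equation}
We use the same notation for words on any finite set of positions. The partition defining
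$e^*_\alpha$ is always the one given by the multiplicities of the letters of $\alpha$.

\subsection{}
The following quantity was studied in \cite{DT05}.

\begin{definition}
The orthogonal dimension $\od(\lambda)$ is the largest size of a set
$\mathcal{O}\subseteq\Omega_\lambda$ such that the vectors $e^*_\alpha$ with
$\alpha\in\mathcal{O}$ are pairwise orthogonal. We call $\lambda$ exceptional if
$\lambda\neq(m),(1^m)$ and $\od(\lambda)=f^\lambda$.
\end{definition}

Clearly $\od(\lambda)\leq f^\lambda$. Every decomposable symmetrized tensor is a weight
vector. Therefore, the members of weight $\lambda$ of an orthogonal $*$-basis of
$V_\lambda\neq 0$ form an orthogonal basis of $S^\lambda$. To prove Theorem \ref{main}, it is
thus enough to show that the partitions listed there are not exceptional.

\medskip

\section{Branching Inequalities for the Orthogonal Dimension}

We compare $\od(\lambda)$ with the orthogonal dimensions of smaller diagrams. The two
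counting arguments are analogues of the Johnson bound \cite{Jo62} and the code-anticode
bound \cite{De73} in coding theory.

\subsection{}
We first remove one box from the first row.

\begin{proposition}\label{one-box}
Suppose $\lambda_1>\lambda_2\geq 1$, and let $\nu=(\lambda_1-1,\lambda_2,\lambda_3,\dots)$.
Then
\begin{equation*}
\lambda_1\od(\lambda)\leq m\od(\nu).
\end{equation*}
\end{proposition}

\begin{proof}
For a position $u$, let $\iota_u:M^\nu\to M^\lambda$ be the isometry which inserts the letter
$1$ at $u$. Here $M^\nu$ is formed on the other $m-1$ positions. Appending $u$ to the first
row of a tableau of shape $\nu$ creates a column of height one. By (\ref{polytabloid}),
$\iota_u$ therefore sends polytabloids to polytabloids, and
$\iota_u(S^\nu)\subseteq S^\lambda$.

Let $Q_u=\iota_uP_\nu\iota_u^*$ be the orthogonal projection onto $\iota_u(S^\nu)$. The
operator $\sum_uQ_u$ is self-adjoint, commutes with $S_m$, and has its image in $S^\lambda$.
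By Schur's lemma,
\begin{equation}\label{sum-Q}
\sum_{u=1}^m Q_u=\kappa P_\lambda
\end{equation}
on $M^\lambda$, for a scalar $\kappa$.

The $(\alpha,\beta)$ entry of $Q_u$ is zero unless $\alpha(u)=\beta(u)=1$. In that case it is
$\langle e^*_{\alpha\setminus u},e^*_{\beta\setminus u}\rangle$, where $\alpha\setminus u$
denotes $\alpha$ with the position $u$ deleted. If $u$ and $u'$ are two such positions, then
the transposition $(u\,u')$ fixes $\alpha$ and $\beta$ and conjugates $Q_u$ to $Q_{u'}$. So
the two entries are equal. If there are $N\geq 1$ such positions and $u$ is any one of them,
then (\ref{sum-Q}) gives
\begin{equation}\label{deletion}
N\,\langle e^*_{\alpha\setminus u},e^*_{\beta\setminus u}\rangle
=\kappa\,\langle e^*_\alpha,e^*_\beta\rangle .
\end{equation}

Now let $\mathcal{O}\subseteq\Omega_\lambda$ index pairwise orthogonal vectors. For fixed $u$,
the vectors $e^*_{\alpha\setminus u}$ with $\alpha\in\mathcal{O}$ and $\alpha(u)=1$ are
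pairwise orthogonal by (\ref{deletion}). So there are at most $\od(\nu)$ such words $\alpha$.
Summing over $u$ counts every member of $\mathcal{O}$ exactly $\lambda_1$ times.
\end{proof}

\begin{theorem}\label{unequal}
If $\lambda_1>\lambda_2\geq 1$, then
\begin{equation*}
\frac{\od(\lambda)}{f^\lambda}\leq
\frac{\lambda_1+1}{(\lambda_1-\lambda_2+1)(\lambda_2+1)}\leq\frac34 .
\end{equation*}
In particular, every exceptional partition satisfies $\lambda_1=\lambda_2\geq 2$.
\end{theorem}

\begin{proof}
Since $f^\lambda/f^\nu=(m/\lambda_1)\,c(\nu)/c(\lambda)$, Proposition \ref{one-box} says
\begin{equation*}
\frac{\od(\lambda)}{f^\lambda}\leq\frac{c(\lambda)}{c(\nu)}\cdot\frac{\od(\nu)}{f^\nu}.
\end{equation*}
Iterate this until we reach $\tau=(\lambda_2,\lambda_2,\lambda_3,\dots)$, and use
$\od(\tau)\leq f^\tau$. By (\ref{c-formula}),
\begin{equation*}
\frac{\od(\lambda)}{f^\lambda}\leq\frac{c(\lambda)}{c(\tau)}
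=\prod_{j=2}^{\ell}\frac{\phi_j(\lambda_1)}{\phi_j(\lambda_2)},
\qquad \phi_j(y)=\frac{y+j-1}{y-\lambda_j+j-1}.
\end{equation*}
Each $\phi_j$ is decreasing for $y\geq\lambda_2$, so every factor is at most $1$. The factor
with $j=2$ is the stated bound. With $d=\lambda_1-\lambda_2\geq 1$, it equals
$1-\frac{d}{d+1}\cdot\frac{\lambda_2}{\lambda_2+1}\leq\frac34$.
\end{proof}

This proves Theorem \ref{main} (1).

\begin{example}
For $\lambda=(2,1,1)$, the twelve vectors $e^*_\alpha$ form a root system of type $A_3$. Thus
$\od(\lambda)=2$ and $f^\lambda=3$, and Proposition \ref{one-box} holds with equality.
\end{example}

\subsection{}
When the first two rows have the same length, we remove both of them. We need the following
known property of two-row diagrams.

\begin{lemma}\label{two-rows}
For all $\alpha,\beta\in\Omega_{(a,a)}$, we have $\langle e^*_\alpha,e^*_\beta\rangle\neq 0$.
\end{lemma}

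\begin{proof}
Let $X=\alpha^{-1}(1)$ and $Y=\alpha^{-1}(2)$. For a bijection $\pi:X\to Y$, let $t_\pi$ be a
tableau with columns $(u,\pi(u))$, $u\in X$. The vector $\xi=\sum_\pi\varepsilon_{t_\pi}$ is
fixed by the stabilizer of $\alpha$. By Frobenius reciprocity, the vectors of $S^{(a,a)}$
fixed by this group form a line. So $\xi$ is a multiple of $e^*_\alpha$.

Suppose $\beta$ has exactly $j$ letters $2$ in $X$. Then $\varepsilon_{t_\pi}(\beta)=(-1)^j$
if $\beta(u)\neq\beta(\pi(u))$ for all $u\in X$, and it is zero otherwise. Hence
$\langle\xi,e^*_\beta\rangle=\xi(\beta)=(-1)^jj!\,(a-j)!\neq 0$.
\end{proof}

\begin{proposition}\label{two-row-removal}
Suppose $\lambda_1=\lambda_2=a$, and let $\sigma=(\lambda_3,\lambda_4,\dots)$. Then
\begin{equation*}
\od(\lambda)\leq\binom{m}{2a}\od(\sigma),
\end{equation*}
where $\od(\sigma)=f^\sigma=1$ if $\sigma$ is empty. In particular, if $\lambda$ is
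exceptional, then
\begin{equation}\label{long-hooks}
\prod_{j=1}^{a}h_{1j}h_{2j}\geq(2a)! .
\end{equation}
\end{proposition}

\begin{proof}
Fix a set $U$ of $2a$ positions, and let $\Omega_U$ be the set of words in $\Omega_\lambda$
whose letters $1$ and $2$ occupy $U$. We write such a word as
$\alpha=(\alpha',\alpha'')\in\Omega_{(a,a)}\times\Omega_\sigma$, subtracting $2$ from the
letters outside $U$. Let $R:M^\lambda\to M^{(a,a)}\otimes M^\sigma$ be the restriction of
functions to $\Omega_U$.

By (\ref{polytabloid}), $R\varepsilon_t=0$ unless every column of $t$ meets $U$ in exactly two
entries. In that case, move these entries to the top of their columns, which changes
$\varepsilon_t$ at most by a sign. On $\Omega_U$, every matrix in (\ref{polytabloid}) is then
block diagonal, so $R\varepsilon_t$ is a product of two polytabloids. Therefore
\begin{equation*}
R(S^\lambda)\subseteq S^{(a,a)}\otimes S^\sigma .
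\end{equation*}
The right hand side is irreducible under $S_{2a}\times S_{m-2a}$, and $RP_\lambda R^*$ is
self-adjoint and commutes with this group. By Schur's lemma, there is a scalar $\kappa$ with
\begin{equation*}
\langle e^*_\alpha,e^*_\beta\rangle
=\kappa\,\langle e^*_{\alpha'},e^*_{\beta'}\rangle\,\langle e^*_{\alpha''},e^*_{\beta''}\rangle
\end{equation*}
for all $\alpha,\beta\in\Omega_U$. Taking $\alpha=\beta$ shows $\kappa\neq 0$.

By Lemma \ref{two-rows}, $e^*_\alpha\perp e^*_\beta$ now implies
$e^*_{\alpha''}\perp e^*_{\beta''}$. So a set indexing pairwise orthogonal vectors has at most
$\od(\sigma)$ members in $\Omega_U$. Summing over $U$ gives the first statement. If $\lambda$
is exceptional, we obtain $f^\lambda\leq\binom{m}{2a}f^\sigma$, which is (\ref{long-hooks}) by
the hook length formula.
\end{proof}

\begin{example}
For $\lambda=(7,7,7,4)$, the products of the hook lengths in the first two rows are $302400$
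and $72576$. Their product is less than $14!$, so $\lambda$ is not exceptional.
\end{example}

\subsection{}
The inequality (\ref{long-hooks}) already excludes all wide diagrams.

\begin{corollary}\label{wide}
An exceptional partition satisfies $\lambda_1<4(\ell(\lambda)-1)$.
\end{corollary}

\begin{proof}
Let $a=\lambda_1=\lambda_2$ and $r=\ell(\lambda)-1\geq 1$, and suppose $r\leq a/4$. Since
$h_{1j}\leq a-j+r+1$ and $h_{2j}=h_{1j}-1$, dividing (\ref{long-hooks}) by $a!^2$ gives
\begin{equation*}
\binom{2a}{a}\leq\binom{a+r}{r}\binom{a+r-1}{r-1}
=\frac{r}{a+r}\binom{a+r}{r}^2\leq\frac15\binom{a+r}{r}^2 .
\end{equation*}
The binomial theorem gives $\binom{a+r}{r}(4/5)^a(1/5)^r\leq 1$. Hence
$\binom{a+r}{r}^2\leq(25\sqrt5/16)^a<(7/2)^a$. As $\binom{2a}{a}\geq 4^a/(2\sqrt a)$, we get
$(8/7)^a<2\sqrt a/5$. This is impossible, because $(8/7)^a\geq 1+a/7\geq 2\sqrt{a/7}$.
\end{proof}

If $m\geq 4n(n-1)$ and $\ell(\lambda)\leq n$, then $\lambda_1\geq m/n\geq 4(\ell(\lambda)-1)$.
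So this proves Theorem \ref{main} (2).

\medskip

\section{Ladders and Divisibility}

We now derive two arithmetic conditions on the hook lengths of an exceptional partition.
Throughout, $p$ denotes a prime and $\ord_p$ the $p$-adic valuation on $\mathbb{Q}$.

\subsection{}
Let $g(\lambda)$ be the greatest common divisor of the integers
$\langle\varepsilon_s,\varepsilon_t\rangle$, where $s$ and $t$ run over the tableaux of shape
$\lambda$. The idea of testing $H_\lambda/\lambda!$ for divisibility against integer pairings
appears in \cite{OB26}. We need it in the following form.

\begin{lemma}\label{c-divides-g}
If $\lambda$ is exceptional, then $g(\lambda)/c(\lambda)$ is an integer.
\end{lemma}

\begin{proof}
Let $\mathcal{O}\subseteq\Omega_\lambda$ index an orthogonal basis of $S^\lambda$. By
(\ref{norm}) and Parseval's identity,
\begin{equation*}
\langle\varepsilon_s,\varepsilon_t\rangle
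=c(\lambda)\sum_{\alpha\in\mathcal{O}}\varepsilon_s(\alpha)\varepsilon_t(\alpha)
\in c(\lambda)\mathbb{Z}. \qedhere
\end{equation*}
\end{proof}

Let $z_j$ be the number of parts of $\lambda$ equal to $j$. By a result of James
\cite[Lemma 10.4]{Ja78}, $g(\lambda)$ divides
\begin{equation*}
J_\lambda=\prod_{j\geq 1}(z_j!)^j .
\end{equation*}
In each of the first $j$ columns, the hook lengths in the rows of length $j$ are $z_j$
consecutive integers. Their product divided by $z_j!$ is a binomial coefficient, and
$H_\lambda/J_\lambda$ is the product of all these binomial coefficients. Lemma
\ref{c-divides-g} gives

\begin{corollary}\label{James}
If $\lambda$ is exceptional, then $J_\lambda/c(\lambda)$ is an integer. Equivalently, the
integer $H_\lambda/J_\lambda$ divides $\lambda!$.
\end{corollary}

\subsection{}\label{seminormal}
For a second bound on $g(\lambda)$ we use the Gelfand-Tsetlin basis of $S^\lambda$, also known
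as Young's seminormal basis.

An \textit{inversion} of a standard tableau $t$ is a pair of boxes $(u,v)$ such that $u$ is
strictly below and strictly to the left of $v$, and $t(u)<t(v)$. If $u=(i+d,j)$ and
$v=(i,j+b)$, then we put $\rho(u,v)=d+b$. The \textit{residue} of a box $(i,j)$ is $j-i$
modulo $p$. Two standard tableaux are in the same \textit{$p$-class} if each entry occupies
boxes of the same residue in both.

We recall the following facts from \cite[\S 25]{Ja78} and \cite{JM79, Mu81, Mu83}. There is an
orthogonal basis $\{\xi_t\}$ of $S^\lambda$, indexed by the standard tableaux, with these
properties.
\begin{enumerate}
\item For a suitable total order on the standard tableaux, $\varepsilon_t-\xi_t$ is a rational
linear combination of the $\xi_s$ with $s<t$.
\item The number $\gamma_t=\langle\xi_t,\xi_t\rangle$ is given by
\begin{equation}\label{gamma}
\gamma_t=c(\lambda)\prod_{(u,v)}\frac{\rho(u,v)^2}{\rho(u,v)^2-1},
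\end{equation}
where the product is over the inversions of $t$.
\item For each $p$-class $\mathcal{C}$, the orthogonal projection $E_{\mathcal{C}}$ onto the
span of $\{\xi_t:t\in\mathcal{C}\}$ is given by an element of $\mathbb{Z}_{(p)}[S_m]$.
\end{enumerate}

Formula (\ref{gamma}) is usually stated as a recursion: exchanging two consecutive entries
which form an inversion $(u,v)$ multiplies $\gamma_t$ by $1-\rho(u,v)^{-2}$. To find the
constant, let $t$ be the tableau filled row by row, which has no inversions, and let $\alpha$
be the weakly increasing word. Then $\xi_t$ is the projection of $\varepsilon_t$ onto the line
fixed by the row group of $t$, which is spanned by $e^*_\alpha$. Since
$\varepsilon_t(\alpha)=1$, (\ref{norm}) gives $\gamma_t=c(\lambda)$.

\subsection{}
We apply these facts to the ladder tableaux. Ladders were introduced by James \cite{Ja76}.
Their residue sequences were used in \cite{LLT96} and, together with the seminormal form, in
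\cite{RH13}. A similar slope condition on hooks occurs in the graded regularisation theorem
of Fayers \cite{Fa07}.

\begin{definition}
A box $x$ of $\lambda$ is $p$-steep if $\leg(x)>(p-1)\arm(x)$, or equivalently if
$h_x>p\arm(x)+1$.
\end{definition}

\begin{proposition}\label{ladder}
For every partition $\lambda$ and every prime $p$,
\begin{equation*}
\ord_pg(\lambda)\leq\sum_{x\ p\text{-steep}}\ord_ph_x .
\end{equation*}
\end{proposition}

\begin{proof}
Define the \textit{ladder index} of the box $(i,j)$ to be $i+(p-1)j$. It increases strictly
along rows and columns, and modulo $p$ it is minus the residue. Let $\mathcal{C}$ be the set of
tableaux which number the boxes in weakly increasing order of ladder index. These tableaux are
standard, and they lie in one $p$-class.

We check that $\mathcal{C}$ is the whole $p$-class. Let $t\in\mathcal{C}$, and let $s$ be in
the class of $t$. Suppose that each of the entries $1,\dots,r-1$ has the same ladder index in
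$s$ as in $t$, and let $L$ be the ladder index of $r$ in $t$. In $s$, these $r-1$ entries fill
all the boxes of index less than $L$, and no box of index greater than $L$. So the box of $r$
in $s$ has index at least $L$, and this index is congruent to $L$ modulo $p$. If it were at
least $L+p$, then the box would have an upper or left neighbor of index at least $L+1$. That
neighbor is not yet filled, which is impossible as $s$ is standard. By induction on $r$, we
have $s\in\mathcal{C}$.

By (3) of \S\ref{seminormal}, the vectors $E_{\mathcal{C}}\varepsilon_t$ with
$t\in\mathcal{C}$ are $\mathbb{Z}_{(p)}$-combinations of polytabloids. So every entry of their
Gram matrix has valuation at least $\ord_pg(\lambda)$. By (1), the determinant of this matrix
is $\prod_{t\in\mathcal{C}}\gamma_t$. Hence
\begin{equation}\label{average}
\ord_pg(\lambda)\leq\frac{1}{|\mathcal{C}|}\sum_{t\in\mathcal{C}}\ord_p\gamma_t .
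\end{equation}

Let us compute this average. A possible inversion $u=(i+d,j)$, $v=(i,j+b)$ is specified by the
box $x=(i,j)$ and integers $1\leq d\leq\leg(x)$ and $1\leq b\leq\arm(x)$. The proportion
$\omega(d,b)$ of tableaux in $\mathcal{C}$ for which it is an inversion is $1$, $1/2$ or $0$,
according as $d$ is less than, equal to or greater than $(p-1)b$. Put
$\eta(r)=\ord_pr-\ord_p(r+1)$, so that
\begin{equation*}
\ord_p\frac{\rho^2}{\rho^2-1}=\eta(\rho)-\eta(\rho-1).
\end{equation*}
By (\ref{gamma}), the right hand side of (\ref{average}) is
$\ord_pc(\lambda)+\sum_x\Sigma_x$, where
\begin{equation*}
\Sigma_x=\sum_{d=1}^{\leg(x)}\sum_{b=1}^{\arm(x)}
\omega(d,b)\bigl(\eta(d+b)-\eta(d+b-1)\bigr).
\end{equation*}

Write $A=\arm(x)$. If $d>(p-1)A$, then the inner sum is zero. If $d\leq(p-1)A$, then we claim
that it equals $\eta(d+A)$. Write $d=q(p-1)+r$ with $0\leq r\leq p-2$.
\begin{enumerate}
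\item[(a)] If $r\geq 1$, then the terms with $q+1\leq b\leq A$ have weight $1$ and the others
have weight $0$. The sum is $\eta(d+A)-\eta(qp+r)$, and $\eta(qp+r)=0$.
\item[(b)] If $r=0$, then the terms with $q+1\leq b\leq A$ give $\eta(d+A)-\ord_p(qp)$. The
term with $b=q$ has weight $1/2$, and gives $\ord_p(qp)$.
\end{enumerate}
This proves the claim. Summing over $d$, with $D=\min(\leg(x),(p-1)A)$, we find
\begin{equation*}
\Sigma_x=\ord_p(A+1)-\ord_p(A+D+1).
\end{equation*}
Here $A+D+1$ equals $h_x$ if $x$ is not $p$-steep. If $x$ is $p$-steep, then it equals $pA+1$,
which is prime to $p$. Therefore the average in (\ref{average}) is
\begin{equation*}
\ord_pc(\lambda)+\ord_p\lambda!-\sum_{x\text{ not }p\text{-steep}}\ord_ph_x .
\end{equation*}
Since $c(\lambda)\,\lambda!=H_\lambda$, the proposition follows.
\end{proof}

Combining this with Lemma \ref{c-divides-g}, we obtain

\begin{corollary}\label{shallow}
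If $\lambda$ is exceptional, then for every prime $p$
\begin{equation}\label{shallow-ineq}
\sum_{x\text{ not }p\text{-steep}}\ord_ph_x\leq\ord_p\lambda! .
\end{equation}
In particular, the hook length of a box $x$ with $\arm(x)\geq 1$ is never a prime greater than
$\lambda_1$.
\end{corollary}

For the last statement, note that a box with $h_x=p$ and $\arm(x)\geq 1$ is not $p$-steep.

\medskip

\section{Symmetry Classes of Large Degree}

In this section, we show that there are only finitely many exceptional partitions. We fix an
exceptional partition $\lambda$. By Theorem \ref{unequal}, we may put
\begin{equation*}
a=\lambda_1=\lambda_2\geq 2,\qquad k=\lambda'_2\geq 2,\qquad W=a+k,\qquad B=k\sqrt W\log W .
\end{equation*}
Let $\mu=(\lambda_1-1,\dots,\lambda_k-1)$. We identify its diagram with the part of $\lambda$
outside the first column. The boxes of $\mu$ have the same arms and legs as in $\lambda$, and
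their hook lengths are less than $W$.

We write $\pi(y)$ for the number of primes up to $y$. Besides Bertrand's postulate and
Chebyshev's bound $\pi(y)\gg y/\log y$, we use the Sylvester-Schur theorem \cite{Er34}: a
product of $z$ consecutive integers, all greater than $z$, has a prime factor greater than
$z$. All implied constants are absolute and effective.

\subsection{}
We first bound the height of the second column.

\begin{lemma}\label{height}
We have $W=O(a\log a)$.
\end{lemma}

\begin{proof}
We begin by showing that $z=z_2$ is less than $2a$. We may assume $z\geq 1$. Put $y=z_1+1$. In
the rows of length two, the boxes of the first column have arm $1$ and hook lengths
$y+1,\dots,y+z$.

If $y<z$, then there is a prime $p$ with $y<(y+z)/2<p\leq y+z$. It is one of these hook
lengths, so $p\leq a$ by Corollary \ref{shallow}. Hence $z<2p\leq 2a$.

If $y\geq z$, then $\binom{y+z}{z}$ has a prime factor $p>z$ by the Sylvester-Schur theorem.
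This binomial coefficient is a factor of $H_\lambda/J_\lambda$, so it divides $\lambda!$ by
Corollary \ref{James}. Hence $z<p\leq a$.

Now consider the second column. Its hook lengths are $k$ distinct integers in $[1,W-2]$, so
they omit exactly $a-2$ integers of this interval. Its boxes with arm $0$ have the hook
lengths $1,\dots,z$, which are less than $2a$. By Corollary \ref{shallow}, every prime in
$(2a,W-2]$ is therefore omitted. Thus $\pi(W-2)\leq 3a$, and Chebyshev's bound gives the
lemma.
\end{proof}

\subsection{}
Next, we show that $c(\mu)$ has a small numerator and denominator.

\begin{lemma}\label{numerator}
Write $c(\mu)=N/D$ in lowest terms. Then $\log D\leq\log N\leq 5B$.
\end{lemma}

\begin{proof}
We have $D\leq N$ because $c(\mu)\geq 1$. We split $\log N=\sum_p\ord_p(N)\log p$ at
$p=\sqrt W$.

Since $c(\mu)=|\Omega_\mu|/f^\mu$, the integer $N$ divides the multinomial coefficient
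$|\mu|!/\mu!$, which has $k$ lower entries. In Legendre's formula for its valuation, each
power of $p$ up to $|\mu|$ contributes less than $k$. As $|\mu|\leq W^2$, we get
$\ord_p(N)\log p\leq 2k\log W$. So the primes $p\leq\sqrt W$ contribute at most $2B$.

Now let $p>\sqrt W$. Drop the boxes of the first column from the left hand side of
(\ref{shallow-ineq}), and use $\lambda!=\mu!\,\lambda_1\cdots\lambda_k$. This gives
\begin{equation*}
\ord_pc(\mu)\leq\sum_{x\in\mu,\ x\ p\text{-steep}}\ord_ph_x+\ord_p(\lambda_1\cdots\lambda_k).
\end{equation*}
The right hand side is non-negative, so it also bounds $\ord_pN$. A $p$-steep box of $\mu$
satisfies $\arm(x)<h_x/p<\sqrt W$. There are at most $2k\sqrt W$ boxes of $\mu$ with
$\arm(x)<\sqrt W$, and each has hook length less than $W$. So the primes $p>\sqrt W$ together
contribute at most $2B+k\log W\leq 3B$.
\end{proof}

\subsection{}
The first column needs a separate argument. We use a device of Erd\H{o}s for integers in a
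short interval: for each small prime, discard one term in which that prime occurs to the
highest power.

\begin{lemma}\label{first-column}
We have $\log h_{11}\leq 28\sqrt W\log W$.
\end{lemma}

\begin{proof}
Write $b_i=h_{i1}$ for $1\leq i\leq k$. Then $b_1>\dots>b_k\geq 2$ and $b_1-b_k<W$. Also,
\begin{equation*}
c(\lambda)=z_1!\;c(\mu)\prod_{i=1}^k\frac{b_i}{\lambda_i}.
\end{equation*}

Let $p>k$. Since $z_j\leq k$ for $j\geq 2$, we have $\ord_pJ_\lambda=\ord_p(z_1!)$. So
Corollary \ref{James} gives
\begin{equation*}
\ord_p(b_1\cdots b_k)\leq\ord_p(\lambda_1\cdots\lambda_k)+\ord_pD .
\end{equation*}
By Lemma \ref{numerator}, the primes $p>k$ contribute at most $k\log W+5B\leq 6B$ to
$\log(b_1\cdots b_k)$.

For each prime $p\leq k$, choose an index $i_p$ for which $\ord_pb_{i_p}$ is maximal. Let $I$
be the set of indices which are never chosen. Then $|I|\geq k-\pi(k)\geq k/3$. For $i\in I$
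and $p\leq k$, the highest power of $p$ dividing $b_i$ divides the nonzero difference
$b_i-b_{i_p}$, so it is less than $W$.

It follows that the primes $p\leq\min(k,\sqrt W)$ contribute at most $B$ to
$\log\prod_{i\in I}b_i$. A prime with $\sqrt W<p\leq k$ divides each $b_i$ with $i\in I$ at
most once, and it divides at most $W/p+1\leq 2\sqrt W$ of them. There are at most $k$ such
primes, so they contribute at most $2B$. Altogether,
\begin{equation*}
\frac k3\log b_k\leq\log\prod_{i\in I}b_i\leq 9B .
\end{equation*}
Thus $\log b_k\leq 27\sqrt W\log W$. Finally, $h_{11}=b_1<b_k+W\leq b_kW$.
\end{proof}

\subsection{}
We can now compare these estimates with the branching inequality (\ref{long-hooks}).

\begin{theorem}\label{finite}
The size of an exceptional partition is bounded by an effectively computable absolute
constant.
\end{theorem}

\begin{proof}
We first bound $a$. Put $y=\lceil a^{9/10}\rceil$, and assume that $a$ is large. In particular,
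$y<a$.

Suppose $\lambda'_{y+1}>y$. Then each of the columns $2,\dots,y+1$ contains boxes with legs
$1,\dots,y$. By (\ref{c-formula}),
\begin{equation*}
\log c(\mu)\geq y\sum_{r=1}^{y}\log\left(1+\frac ra\right)
\geq y\sum_{r=1}^y\frac{r}{2a}\geq\frac{a^{17/10}}{4}.
\end{equation*}
On the other hand, Lemmas \ref{height} and \ref{numerator} give
\begin{equation*}
\log c(\mu)\leq 5B=O\left(a^{3/2}(\log a)^{5/2}\right).
\end{equation*}
For large $a$ these are incompatible. Hence $\lambda'_j\leq y$ for all $j>y$.

Consider the product
\begin{equation*}
F=\prod_{j=1}^a\frac{h_{1j}}{a-j+1}
\end{equation*}
over the first row. The factor with $j=1$ is at most $h_{11}$, and each factor with
$2\leq j\leq y$ is at most $W$. The product of the factors with $j>y$ is at most
\begin{equation*}
\prod_{r=1}^a\left(1+\frac yr\right)=\binom{a+y}{y}\leq(2a)^y .
\end{equation*}
By Lemmas \ref{height} and \ref{first-column},
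\begin{equation*}
\log F\leq 28\sqrt W\log W+y\log W+y\log(2a)=O\left(a^{9/10}\log a\right).
\end{equation*}
But $h_{2j}<h_{1j}$ for all $j$, so (\ref{long-hooks}) gives
$F^2\geq\binom{2a}{a}\geq 2^a$. This is a contradiction for large $a$.

Thus $a$ is bounded by an effective absolute constant. Lemma \ref{height} then bounds $k$ and
$W$, and Lemma \ref{first-column} bounds $z_1<h_{11}$. Since $m\leq ak+z_1$, the theorem
follows.
\end{proof}

This proves Theorem \ref{main} (3). Together with the usual bases of the symmetric and
exterior powers, it gives

\begin{corollary}
Let $m\geq m_0$. For every finite dimensional $V$, a nonzero full symmetry class
$V_\lambda\subseteq V^{\otimes m}$ has an orthogonal $*$-basis if and only if $\chi^\lambda$ is
linear.
\end{corollary}

\medskip

\end{document}
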